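\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\e}{\mathrm{e}}
\newcommand{\EGW}{\mathbb{E}_{\mathrm{GW}}}
\newcommand{\PGW}{\mathbb{P}_{\mathrm{GW}}}
\newcommand{\Pav}{\mathbf{P}^{\theta,X}_{n}}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}
\newtheorem{ex}[thrm]{Example}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}

\title{A short proof of the phase transition for\\ weighted random loops on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Betz, Ehlert and Lees on the
phase transition of the random loop model with weight
$\theta^{\#\text{loops}}$ on Galton-Watson trees. The links are coupled
to independent edge labels meaning `no link', `one link' and `unknown',
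and both phases are read off from the labels. The argument needs weaker
conditions on the offspring distribution than the original one.
\end{abstract}

\section{Introduction}

In a random loop model each vertex of a graph carries a circle, and
randomly placed links on the edges reconnect these circles into loops.
A configuration is given the weight $\theta^{\#\text{loops}}$, and one
asks whether a loop can travel arbitrarily far. For suitable integers
$\theta$ this is a question about long-range order in a quantum spin
system, by the representations of T\'oth \cite{T}, Aizenman and
Nachtergaele \cite{AN} and Ueltschi \cite{U}.

On trees, most is known for $\theta=1$, where different edges are
independent. Angel \cite{A} and Hammond \cite{H1,H2} proved the existence
of infinite cycles in the interchange process on regular trees.
Bj\"ornberg and Ueltschi \cite{BU1} located the transition of the loop
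model to second order in the inverse degree, and its sharpness was studied
in \cite{HH,BELR}. Klippel, Lees and M\"onch \cite{KLM1,KLM2} compare the
loop and percolation thresholds on Galton-Watson trees.

For $\theta>1$ the edges interact. Betz, Ehlert and Lees \cite{BEL} gave
criteria for the occurrence and for the absence of long loops on
Galton-Watson trees. They deduced that, with $d$ children per vertex, the
transition takes place at inverse temperature $\theta/d$ to first order.
Independently, Bj\"ornberg and Ueltschi \cite{BU2} found the second order
term for regular trees. Both proofs compare the partition function of a
tree with those of its subtrees, decompose according to the links near
the root, and derive one recursive inequality for each phase.

Here we prove all the results of \cite{BEL} while dealing with the weight
only once, on a single edge. Whatever happens elsewhere, an edge is empty
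with probability at least $p_0$ and carries exactly one link with
probability at least $p_1$, for explicit constants $p_0$ and $p_1$. This
gives a coupling with independent labels $0$, $1$ and $*$, in which a
label other than $*$ equals the number of links on its edge. Long loops
are then absent if the non-zero labels do not percolate, and they occur if
a branching process of $1$'s survives. No comparison of partition
functions and no recursion for the weighted measure is needed.

Several ingredients come from earlier work. The effect of a link on the
number of loops is well known and is used in \cite{BEL,BU2}, and our
constant $Z$ appears in the partition function bound
\cite[Corollary 6]{BEL}. Finding long loops through a branching process of
favourable vertices goes back to Angel \cite{A}, and vertices without
multiply linked edges are the starting point of \cite{BU1,BEL,BU2}.
Passing from conditional bounds to independent variables is a standard
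device \cite{LSS}, which Betz, Klippel and Kraft \cite{BKK} apply to
blocking edges in the weighted loop model. Finally, \cite{BU2} uses
domination of the links by a Poisson process \cite{GK}; by itself this
misses the threshold by a factor $\theta^2$. What we add is the
three-valued coupling, which is accurate to first order and serves both
phases. It does not give the second order term of \cite{BU2}.

\section{Definition and main result}

Fix $\theta\geq1$ and $u\in[0,1]$, and let $\beta>0$. Let $T$ be a finite
tree with root $r$, which forms generation $0$. Under the measure $\rho_T$
the edges carry independent Poisson processes of \emph{links} on
$[0,\beta)$, consisting of crosses with intensity $u$ and bars with
intensity $1-u$. The number $N^e$ of links on an edge $e$ is thus Poisson
distributed with mean $\beta$. Almost surely all links have different
times.

Attach a circle $\{x\}\times[0,\beta)_{\mathrm{per}}$ to each vertex $x$.
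A link on $\{x,y\}$ at time $t$ cuts the circles of $x$ and $y$ at $t$ and
joins each of the two loose ends at $x$ to a loose end at $y$. A cross
joins lower ends to upper ends, whereas a bar joins lower to lower and
upper to upper. The resulting closed curves are the \emph{loops} of the
configuration $\omega$. With $L(\omega)$ denoting their number, set
\[
\mathbb P^\theta_T(\mathrm d\omega)
:=\frac{\theta^{L(\omega)}\rho_T(\mathrm d\omega)}
       {\int\theta^{L}\,\mathrm d\rho_T}.
\]
Let $E^{r\to m}$ be the event that some loop visits both $r$ and
generation $m$.

Now let $T^X_{r,n}$ consist of generations $0,\dots,n$ of a Galton-Watson
tree whose offspring variable $X$ takes values in $\mathbb N_0$. We write
$\PGW$ and $\EGW$ for the corresponding probability and expectation, and
put
\[
\Pav:=\EGW\big[\mathbb P^\theta_{T^X_{r,n}}(\cdot)\big].
\]
We say that \emph{long loops occur}, respectively \emph{are absent}, if
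\[
\liminf_{m\to\infty}\inf_{n\geq m}\Pav[E^{r\to m}]>0,
\qquad\text{respectively}\qquad
\limsup_{m\to\infty}\sup_{n\geq m}\Pav[E^{r\to m}]=0.
\]
As in \cite{BEL}, the $d$-regular tree is the case $X\equiv d$. The
following two statements are Theorems 1 and 2 of that paper.

\begin{thrm}\label{thrm:regular}
Consider the $d$-regular tree and let $b>a>\theta>q$.
\begin{enumerate}
\item There is $d_0=d_0(a,b,\theta)$ such that long loops occur for all
$d\geq d_0$ and $\beta\in[a/d,b/d]$.
\item There is $d_0=d_0(q,\theta)$ such that long loops are absent for all
$d\geq d_0$ and $\beta\leq q/d$.
\end{enumerate}
\end{thrm}

\begin{thrm}\label{thrm:GW}
Consider the Galton-Watson tree with offspring variable $X$.
\begin{enumerate}
\item Long loops occur if, for some $\varepsilon>0$, we have
$\EGW[\e^{-\beta X/\theta}]\leq1-\varepsilon$ and
\begin{equation}\label{eq:super}
\EGW\left[\left(\frac{\theta^2+\beta\theta}{\theta^2+\e^{\beta\theta}-1}\right)^X
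-\left(\e^{-\beta/\theta}\Big(1+\frac\beta\theta(1-\varepsilon)\Big)\right)^X\right]
\geq\varepsilon.
\end{equation}
\item Long loops are absent if
\begin{equation}\label{eq:sub}
\EGW\left[X\e^{-\beta X/\theta}
\left(1+\frac{\e^{\beta\theta}-1}{\theta^2}\right)^{X-1}\right]
\frac{\e^{\beta\theta}-1}{\theta^2}<1.
\end{equation}
\end{enumerate}
\end{thrm}

Our proof gives a sharper statement. Define
\begin{equation}\label{eq:Z}
Z:=1+\sum_{k\geq1}\frac{\beta^k\theta^{k-2}}{k!}
=1+\frac{\e^{\beta\theta}-1}{\theta^2},\qquad
p_0:=\frac1Z,\qquad p_1:=\frac{\beta}{\theta Z},
\end{equation}
and $\alpha:=p_0+p_1<1$. Since $\theta^{k-2}\geq\theta^{-k}$ for $k\geq1$,
we have
\begin{equation}\label{eq:Zlower}
Z\geq\e^{\beta/\theta}.
\end{equation}
As $\beta\to0$, we have $Z=1+\beta/\theta+O(\beta^2)$ and therefore
$\alpha=1-O(\beta^2)$.

\begin{thrm}\label{thrm:main}
For $s\in[0,1]$ let $h(s):=\EGW[\alpha^X-(\alpha-p_1s)^X]$.
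\begin{enumerate}
\item If $h(\varepsilon)\geq\varepsilon$ for some $\varepsilon\in(0,1]$,
then $\Pav[E^{r\to m}]\geq\varepsilon$ for all $n\geq m\geq1$. Such an
$\varepsilon$ exists if $p_1\EGW[X\alpha^{X-1}]>1$.
\item For all $n\geq m\geq1$ we have
$\Pav[E^{r\to m}]\leq\big((1-p_0)\EGW[X]\big)^m$.
\end{enumerate}
\end{thrm}

\begin{ex}
Let $X$ be Poisson distributed with mean $\mu$, and let $\beta=c/\mu$ with
$c>0$ fixed. As $\mu\to\infty$, both
\[
p_1\EGW[X\alpha^{X-1}]=p_1\mu\,\e^{-\mu(1-\alpha)}
\qquad\text{and}\qquad(1-p_0)\mu
\]
tend to $c/\theta$. So for large $\mu$, long loops occur if $c>\theta$ and
are absent if $c<\theta$. For fixed $\mu$ they are absent at all small
$\beta$, because $p_0\to1$.
\end{ex}

The same first order behaviour holds whenever the mean of $X$ is not
carried by exceptionally large values.

\begin{cor}\label{cor:small}
Let $a>\theta>q$ and $K>0$.
\begin{enumerate}
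\item There is $\beta_0=\beta_0(a,K,\theta)>0$ such that long loops occur
whenever $\beta\leq\beta_0$ and
$\EGW[\beta X\,\mathbf 1\{\beta X\leq K\}]\geq a$.
\item There is $\beta_0=\beta_0(q,\theta)>0$ such that long loops are
absent whenever $\beta\leq\beta_0$ and $\beta\,\EGW[X]\leq q$.
\end{enumerate}
\end{cor}

This contains \cite[Corollary 4]{BEL}. The second part of that result
assumes $X\leq d$ and $\beta\leq q/d$ with $d$ large, which is a special
case of part 2. Its first part concerns the offspring variable $\lambda X$
for large $\lambda\in\mathbb N$, where $\mu:=\EGW[X]\in(0,\infty)$. Given
$b\geq a>\theta$, choose $a'\in(\theta,a)$ and $c>0$ such that
$\EGW[X\mathbf 1\{X\leq c\mu\}]\geq\mu a'/a$. Part 1, with $a'$ in place
of $a$ and $K=bc$, shows that long loops occur for all large $\lambda$ and
all $\beta$ with $\beta\lambda\mu\in[a,b]$. In \cite{BEL} this is obtained
for $\beta\lambda\mu\in[a/\kappa,b/\kappa]$, where
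$\kappa=c_1\PGW[c_1\leq X/\mu\leq c_2]>0$. That is again a special case,
since $\kappa\leq1$ by Markov's inequality.

\section{Proofs}

We first record what one link does to the loops and use this to construct
the coupling. After that, $\theta$ enters only through the constants in
\eqref{eq:Z}.

\begin{prop}\label{prop:link}
Add a link on $e=\{x,y\}$ at an unused time $t$ to a configuration on a
finite tree. Then $L$ increases by at most one. If $e$ was empty, the
loops through $(x,t)$ and $(y,t)$ were distinct and merge into one, and no
other loop changes.
\end{prop}

\begin{proof}
Cutting at $(x,t)$ and $(y,t)$ turns the one or two loops through these
points into two arcs and leaves all other loops alone. The link closes the
arcs into at most two loops, which proves the first claim. If $e$ was
empty, no loop visited both $x$ and $y$, since every path between them in
the tree uses $e$. Hence one arc has both ends at $x$, the other has both
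ends at $y$, and the link joins them into a single loop.
\end{proof}

\begin{lem}\label{lem:coupling}
On any finite tree $T$, a configuration with law $\mathbb P^\theta_T$ can
be coupled with independent edge labels $\eta_e$, equal to $0$, $1$, $*$
with probabilities $p_0$, $p_1$, $1-\alpha$, in such a way that
\[
N^e=\eta_e\qquad\text{whenever }\eta_e\neq *.
\]
\end{lem}

\begin{proof}
Fix an edge $e$, and let $\omega'$ be $\omega$ with the links on $e$
removed. Given $\omega'$, the links on $e$ form a Poisson process
reweighted by $\theta^{L(\omega)-L(\omega')}$. By
Proposition \ref{prop:link}, this exponent is $-1$ if $N^e=1$ and at most
$k-2$ if $N^e=k\geq2$. So the conditional probabilities of $N^e=k$ are
proportional to weights
\[
w_0=1,\qquad w_1=\frac\beta\theta,\qquad
w_k\leq\frac{\beta^k\theta^{k-2}}{k!}\quad(k\geq2).
\]
Their sum is at most $Z$, whence
\begin{equation}\label{eq:edge}
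\mathbb P^\theta_T[N^e=0\mid\omega']\geq p_0,\qquad
\mathbb P^\theta_T[N^e=1\mid\omega']\geq p_1.
\end{equation}
Now order the edges. Averaging \eqref{eq:edge} shows that the law of
$N^e$, given the link numbers of the earlier edges, has the form
$p_0\delta_0+p_1\delta_1+(1-\alpha)\nu_e$, where $\nu_e$ is a probability
measure depending on those numbers. Go through the edges in order, drawing
each $\eta_e$ independently of all previous draws. Put $N^e=\eta_e$ if
$\eta_e\neq*$, and draw $N^e$ from $\nu_e$ otherwise. The link numbers
then have the correct joint law, and we finish by drawing $\omega$ from
its conditional law given these numbers.
\end{proof}

From now on all edges of the Galton-Watson tree carry such independent
labels. Given the tree and $n$, the labels on $T^X_{r,n}$ are coupled to
the links by Lemma \ref{lem:coupling}.

\subsection{Occurrence of long loops}

Call a descending path $v_0,v_1,\dots,v_m$ \emph{safe} if its edges have
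label $1$ and no edge from any of $v_0,\dots,v_{m-1}$ to a child has
label $*$.

\begin{proof}[Proof of Theorem \ref{thrm:main}, part 1]
We first show that a safe path $r=v_0,\dots,v_m$ forces $E^{r\to m}$. Each
edge of the path carries exactly one link, and each edge incident to one
of $v_0,\dots,v_{m-1}$ carries at most one. Remove the links from all
these edges, so that the circles of $v_0,\dots,v_{m-1}$ become loops, and
put them back one at a time. Each goes onto an empty edge, so by
Proposition \ref{prop:link} loops only merge. The links on the path thus
unite these $m$ circles and a loop visiting $v_m$ into one loop, as
claimed.

Let $s_m$ be the probability, over the tree and the labels, that a safe
path of length $m$ starts at $r$, so that $s_0=1$. For $m\geq1$ such a
path exists exactly when no edge at $r$ has label $*$ and some edge at $r$
has label $1$ and leads to a child that starts a safe path of length
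$m-1$. If $r$ has $d$ children, independence shows that this has
probability $\alpha^d-(\alpha-p_1s_{m-1})^d$. Hence $s_m=h(s_{m-1})$. As
$h$ is non-decreasing and $h(\varepsilon)\geq\varepsilon$, induction gives
\[
\Pav[E^{r\to m}]\geq s_m\geq\varepsilon\qquad(n\geq m\geq1).
\]
The last assertion follows from $h(0)=0$ and
$h'(0)=p_1\EGW[X\alpha^{X-1}]$. Here we may differentiate under the
expectation because $X\alpha^{X-1}$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:GW}, part 1]
The first hypothesis gives $\varepsilon<1$. The first term in
\eqref{eq:super} is $\alpha^X$, and by \eqref{eq:Zlower},
\[
0<\alpha-p_1\varepsilon=\frac1Z\Big(1+\frac\beta\theta(1-\varepsilon)\Big)
\leq\e^{-\beta/\theta}\Big(1+\frac\beta\theta(1-\varepsilon)\Big).
\]
So \eqref{eq:super} implies $h(\varepsilon)\geq\varepsilon$, and
Theorem \ref{thrm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:small} and
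Theorem \ref{thrm:regular}, part 1]
Restricting the expectation to $\{\beta X\leq K\}$ gives
\[
p_1\EGW[X\alpha^{X-1}]\geq\frac{a}{\theta Z}\,\alpha^{K/\beta}.
\]
The right-hand side does not depend on $X$ and tends to $a/\theta>1$ as
$\beta\to0$, since $\alpha=1-O(\beta^2)$. The corollary now follows from
Theorem \ref{thrm:main}. For Theorem \ref{thrm:regular} take $X\equiv d$,
$K=b$ and $d_0\geq b/\beta_0$.
\end{proof}

\subsection{Absence of long loops}

\begin{proof}[Proof of Theorem \ref{thrm:main}, part 2]
A loop cannot cross an empty edge. So on $E^{r\to m}$ some vertex of
generation $m$ is joined to $r$ by a path without the label $0$. The
expected number of such vertices is $(1-p_0)^m\,\EGW[X]^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:GW}, part 2]
The left-hand side of \eqref{eq:sub} equals
$(1-p_0)\EGW[X(Z\e^{-\beta/\theta})^X]$, which is at least
$(1-p_0)\EGW[X]$ by \eqref{eq:Zlower}. Hence the bound in
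Theorem \ref{thrm:main} tends to zero as $m\to\infty$, uniformly in $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:small} and
Theorem \ref{thrm:regular}, part 2]
We have $(1-p_0)\EGW[X]\leq(Z-1)q/\beta$, and the right-hand side tends to
$q/\theta<1$ as $\beta\to0$. The corollary follows from
Theorem \ref{thrm:main}. For Theorem \ref{thrm:regular} take $X\equiv d$
and $d_0\geq q/\beta_0$.
\end{proof}

\end{document}
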